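\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\pf}[1]{\smallskip\noindent\textit{#1:}\quad}
\newcommand{\step}[1]{\smallskip\noindent\textit{#1}\quad}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\title{Exact rate and asymptotic error distribution for the renormalized Anderson Hamiltonian in dimensions two and three}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

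\begin{abstract}
We consider the Anderson Hamiltonian with white noise potential on the torus of dimension $d=2,3$, and its renormalized approximations at scale $\ep$. We prove that the exact rate of convergence is $\ep$ when $d=2$ and $\ep^{1/2}$ when $d=3$. The rescaled errors of the resolvent, of the eigenvalues and of the parabolic Anderson model converge stably to the linear response to a second white noise, independent of the potential. We also prove that no method based on $N$ adaptively chosen linear measurements of the noise approximates an eigenvalue faster than $N^{-1/2}$ when $d=2$, or $N^{-1/6}$ when $d=3$. Truncating the Fourier series of the noise attains these rates.
\end{abstract}

\section{Introduction}

Let $d\in\{2,3\}$ and let $\xi$ be a Gaussian white noise on $\mathbb{T}^d=\mathbb{R}^d/\mathbb{Z}^d$. The subject of this paper is the Anderson Hamiltonian, formally given by
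\[
\cH=-\Delta-\xi ,
\]
together with the parabolic Anderson model $\partial_tu=-\cH u$. The potential is too rough for this formula to have a classical meaning, and $\cH$ is defined as a limit. Write $e_k(x)=e^{\ii k\cdot x}$; all frequencies range over $2\pi\mathbb{Z}^d$. Let $\rho:\mathbb{R}^d\to\mathbb{R}$ be even, continuous almost everywhere, and such that
\[
|1-\rho(k)|\le C|k|^2,\qquad |\rho(k)|\le C(1+|k|)^{-d-2}.
\]
This covers convolution with an even test function of integral one, as well as sharp Fourier truncation. The approximating operators are
\begin{equation}\label{Hep}
\cH_\ep=-\Delta-\xi_\ep+c(\rho(\ep\,\cdot)),\qquad \xi_\ep=\sum_k\rho(\ep k)\hat\xi(k)e_k ,
\end{equation}
with the counterterm
\begin{equation}\label{c}
c(\rho)=\sum_k\frac{\rho(k)^2}{1+|k|^2}
+2\cdot\one_{\{d=3\}}\sum_{k,l}\frac{\rho(k)^2\rho(l)^2\,(k\cdot l)^2}{(1+|k|^2)^2(1+|l|^2)^2(1+|k+l|^2)} .
\end{equation}

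The convergence of renormalized operators of this type was proved in \cite{AC} for $d=2$, and in \cite{GUZ,La} for $d=3$. The parabolic equation had been constructed in \cite{GIP,Ha,HL}. Shorter constructions of the operator, based on the exponential transformation of \cite{HL}, are given in \cite{MZ,MO}. In these works the limit is a continuous function of finitely many polynomials in $\xi$. The rates that can be read from such arguments come from the slack in the regularity exponents, and they are not accompanied by lower bounds.

Much more is known for stochastic differential equations, where the study of error distributions goes back to \cite{KP}. For equations driven by fractional Brownian motion, Hu, Liu and Nualart \cite{HLN} found the exact rate of the Crank--Nicolson scheme. They showed that the error is a weighted sum of L\'evy areas, and that these areas turn into a new, independent noise in the limit. For singular stochastic PDEs, the closest result is the recent theorem of Gerencs\'er, Hsu and Steele \cite{GHS}. They prove that mollifications of the KPZ equation converge at the sharp rate $1/2$, and that the rescaled error converges to the solution of an affine equation driven by an independent noise. Independent noises arise in a related way in \cite{Ha2}. To our knowledge, the exact rate for the Anderson Hamiltonian and the parabolic Anderson model has remained open in both dimensions.

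\medskip\noindent{\bf Question 1:} How fast does $\cH_\ep$ converge?

\medskip
Set
\[
\al=2-\frac d2,\qquad R_\ep(z)=(\cH_\ep-z)^{-1},
\]
and let $\|\cdot\|_*$ be the norm of operators from $L^2$ to $L^\infty$.

\begin{theorem}\label{T1}
There is a random self-adjoint operator $\cH$, not depending on $\rho$, which is bounded below and has compact resolvent $R(z)$, such that for all $q\ge1$, $\kappa>0$ and all small $\ep$,
\[
\big(\E\|R_\ep(\ii)-R(\ii)\|_*^q\big)^{1/q}\le C_{q,\kappa}\,\ep^{\al-\kappa}.
\]
\end{theorem}

Being a limit of \eqref{Hep}, $\cH$ is the operator of \cite{AC,GUZ,La}, up to an additive constant. The new statement is the exponent.

\medskip\noindent{\bf Question 2:} Is the exponent $\al$ exact, and what is the law of the leading error?

\medskip
Let $\lambda_n$, $\lambda^\ep_n$ be the ordered eigenvalues of $\cH$, $\cH_\ep$, and let $\varphi_n$ be real normalized eigenfunctions of $\cH$. For $u_0\in L^2$ put $u(t)=e^{-t\cH}u_0$ and $u_\ep(t)=e^{-t\cH_\ep}u_0$. We write $\langle f,g\rangle=\int fg$, without complex conjugation. Stable convergence means convergence in law jointly with every random variable measurable with respect to $\xi$.

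\begin{theorem}\label{T2}
Let $\eta$ be a white noise on $\mathbb{T}^d$ independent of $\xi$, and let
\[
\sigma^2=\frac{2}{(2\pi)^d}\int_{\mathbb{R}^d}\frac{(1-\rho(k)^2)^2}{|k|^4}\,dk\in(0,\infty).
\]
As $\ep\to0$, any finite collection of the following convergences holds jointly and stably.
\begin{itemize}
\item[(i)] For $g,g'\in L^2$ and $z\in\mathbb{C}\setminus\mathbb{R}$,
\[
\ep^{-\al}\langle g,(R_\ep(z)-R(z))g'\rangle\to\sigma\,\eta\big(R(z)g\cdot R(z)g'\big).
\]
\item[(ii)] The eigenvalues of $\cH$ are almost surely simple, and for $n\ge1$,
\[
\ep^{-\al}(\lambda^\ep_n-\lambda_n)\to-\sigma\,\eta(\varphi_n^2).
\]
\item[(iii)] For $g\in L^2$ and $t>0$,
\[
\ep^{-\al}\langle g,u_\ep(t)-u(t)\rangle\to\sigma\,\eta\Big(\int_0^t\big(e^{-(t-s)\cH}g\big)\,u(s)\,ds\Big).
\]
\end{itemize}
\end{theorem}

Thus $\cH_\ep$ behaves like $\cH-\sigma\ep^\al\eta$. The limit in (iii) is the mild solution, tested against $g$, of $\partial_tU=-\cH U+\sigma u\eta$, $U(0)=0$. Theorem \ref{T2} shows that $\al$ cannot be increased in Theorem \ref{T1}. We do not remove the loss $\kappa$ for the operator norm itself.

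The rate is a property of the problem and not only of the scheme. A \emph{method with $N$ measurements} observes $\xi(h_1),\dots,\xi(h_N)$, where each $h_j\in L^2$ may depend measurably on the earlier observations, and returns a measurable function $\hat\lambda$ of them.

\begin{theorem}\label{T3}
For every $n\ge1$,
\[
\lim_{t\to0}\ \limsup_{N\to\infty}\ \sup_{\hat\lambda}\ \mathbb{P}\big(|\hat\lambda-\lambda_n|\le tN^{-\al/d}\big)=0,
\]
where the supremum is over all methods with $N$ measurements.
\end{theorem}

By Theorem \ref{T2}(ii), sharp truncation with $\ep\asymp N^{-1/d}$ attains the order $N^{-\al/d}$.

The plan of the proof is that of \cite{HLN}. The error is expressed through the linearized equation, and its leading part is identified as a weighted second chaos term. The fourth moment theorem treats this term without the weight, and the weight is put back afterwards. In \cite{HLN} the last step uses Young's inequality. That is not available here: the weight has regularity below $\al$, while the limiting noise has regularity below $-d/2$. We replace it by the Gaussian Poincar\'e inequality, applied to the solution of a logarithmic form of the equation with a large artificial mass. The use of this inequality, with the mean fixed by renormalization, is borrowed from \cite{GO,HS,LOTT}. We apply it to the solution itself, so no model or expansion in trees is needed.

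Section \ref{S2} contains the elliptic estimates and the logarithmic transformation. Section \ref{S3} treats the second chaos terms. Theorem \ref{T1} is proved in Section \ref{S4}, and Theorems \ref{T2} and \ref{T3} in Section \ref{S5}. The appendix identifies the counterterm and proves that the spectrum is simple.

\section{Preliminaries}\label{S2}

\subsection{Norms and Gaussian estimates}

Throughout, $\ep$ is small and
\[
m=\ep^{-\delta},\qquad M=\ep^{-3/4},\qquad I=(m^2-\Delta)^{-1},\qquad I(k)=(m^2+|k|^2)^{-1}.
\]
The letter $K$ denotes exponents depending only on $d$. We fix $\delta>0$ so small that $m^K\le\ep^{-\al/100}$ for the finitely many $K$ that occur. Constants in $\ls$ do not depend on $\ep$.

Put $\|f\|_{s,p}=\|I^{-s/2}f\|_{L^p}$ for $1<p<\infty$. Put $|f|_s=\sup_\lambda\lambda^s\|\Delta_\lambda f\|_\infty$, where $\Delta_\lambda$, $\lambda=m,2m,4m,\dots$, is a Littlewood--Paley decomposition whose first block contains the frequencies $|k|\le m$. The usual embedding, product and composition estimates (see e.g.\ \cite{BCD}), applied on a torus of side $m$, give for $\beta>0$
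\begin{gather}
\|f\|_{s',p'}\ls m^{s'-s+\frac dp-\frac d{p'}}\|f\|_{s,p},\qquad |f|_{s-d/p}\ls\|f\|_{s,p},\qquad \|f\|_\infty\ls m^{-\beta}|f|_\beta,\label{emb}\\
\|gf\|_{s,p}\ls m^{-\beta}|g|_\beta\|f\|_{s,p}\quad(|s|<\beta),\qquad |e^{2w}-1|_\beta\ls|w|_\beta\quad(\|w\|_\infty\le1).\label{prod}
\end{gather}
The first inequality requires $p\le p'$ and a nonpositive exponent of $m$.

We use a moment version of the notation of \cite{EKY}. Let $\Psi$ be deterministic and at least a power of $\ep$. We write $Z\prec\Psi$ if
\[
\|Z\|_{L^q(\Omega)}\le C_{q,\kappa}\,\ep^{-\kappa}\Psi\qquad\text{for all }q<\infty,\ \kappa>0,
\]
uniformly in the auxiliary parameters. This relation is preserved by products, conditional expectations and maxima of polynomially many terms. We call $Z$ \emph{tame} if $Z\prec\ep^{-L}$ for some $L$. An event is \emph{negligible} if its probability is $O(\ep^L)$ for every $L$. A tame variable restricted to a negligible event is $\prec\ep^L$ for every $L$, and we discard such terms without comment. Since $m^{-\al}$ is a positive power of $\ep$, a finite iteration gives:
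\begin{equation}\label{iter}
\text{if $Z$ is tame and $Z\prec\Psi$ always implies $Z\prec m^{-\al}\Psi+\Psi_0$, then $Z\prec\Psi_0$.}
\end{equation}

Let $D$ be the Malliavin derivative. The Poincar\'e inequality \cite{Pi} states that
\begin{equation}\label{poin}
\|F-\E F\|_{L^q(\Omega)}\le C_q\,\big\|\,\|DF\|_{L^2}\big\|_{L^q(\Omega)},\qquad 1\le q<\infty .
\end{equation}
It also holds conditionally on some Fourier modes of $\xi$, with $DF$ projected on the other modes. For a random field $Y$ we regard $DY$ as the operator $h\mapsto D_hY$.

\begin{lemma}\label{Lsup}
Let $Y$ be a random field with $|Y|_2$ and $\|DY\|_*$ tame, and let $\|\cdot\|$ be either $\|\cdot\|_\infty$ or $|\cdot|_\beta$ with $0<\beta<2$. If $\sup_{\|h\|_{L^2}\le1}\|D_hY\|\prec\Psi$ outside a negligible event, then $\|Y-\E Y\|\prec\Psi$.
\end{lemma}

\pf{Proof} Apply \eqref{poin} to $Y(x)$, or to $\lambda^\beta\Delta_\lambda Y(x)$ with $\lambda\le\ep^{-L}$, for $x$ in a grid of mesh $\ep^{L'}$. There are polynomially many such variables. For $L$ and then $L'$ large, the remaining blocks and points are controlled by $|Y|_2$. \done

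\subsection{Operators in divergence form}

For a bounded function $w$ define
\[
A_w=m^2e^{2w}-\nabla\cdot e^{2w}\nabla,\qquad T_w=A_w^{-1}e^{2w}.
\]
For smooth $w$ we have $T_w=(m^2-\Delta-2\nabla w\cdot\nabla)^{-1}$. This operator plays the role of the Jacobian in \cite{HLN}.

\begin{lemma}\label{Lell}
(i) There is $c_0\in(0,\frac14)$ such that $w\mapsto A_w^{-1}$ is bounded and holomorphic on the complex ball $\|w\|_\infty<2c_0$, as an operator from $\|\cdot\|_{-1,p}$ to $\|\cdot\|_{1,p}$, for $p=2,4$. For $\|w\|_\infty\le c_0$, the operator $T_w$ and its first two derivatives in $w$ have norm $\|\cdot\|_*\ls m^{-\al}$.

(ii) If $\|w\|_\infty\le m^{-\al/2}$ and $0<\beta<\al$, then $|T_wh|_\beta\ls m^{\beta-\al}\|h\|_{L^2}$.

(iii) If $|w|_\al\le m^{\al/2}$, $0<s<\al$, $0<\tau<2\al$ and $1<p<\infty$, then
\[
\|A_w^{-1}h\|_{s+1,p}\ls\|h\|_{s-1,p},\qquad \|T_wh\|_\infty\ls\|h\|_{-s,2},\qquad |(T_w-I)h|_\tau\ls m^{\tau-2\al}|w|_\al\|h\|_{L^2}.
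\]
\end{lemma}

\pf{Proof} The operator $A_w-I^{-1}$ has norm $\ls\|w\|_\infty$ from $\|\cdot\|_{1,p}$ to $\|\cdot\|_{-1,p}$. By \eqref{prod} it has norm $\ls m^{-\al}|w|_\al$ from $\|\cdot\|_{s+1,p}$ to $\|\cdot\|_{s-1,p}$. All assertions on $A_w^{-1}$ follow from the Neumann series. The bounds on $T_w$ then follow from \eqref{emb} and \eqref{prod}. Take $p=4$ and use Cauchy's estimates in (i), take $p=d/(1-\beta)$ in (ii), and take $p=d/(1-\al+s)$ in (iii).

For the last bound let $\beta=\tau/2$, $p=d/(1-\beta)$ and $v=\nabla Ih$. Then
\[
(T_w-I)h=A_w^{-1}(\nabla e^{2w}\cdot v),\qquad \|v\|_{1,2}\ls\|h\|_{L^2},\qquad \|v\|_{L^p}\ls m^{\beta-\al}\|h\|_{L^2}.
\]
Bony's decomposition gives
\[
\|\Delta_\lambda(\nabla e^{2w}\cdot v)\|_{L^p}\ls\lambda^{1-\al}\big(1+\log(\lambda/m)\big)m^{\beta-\al}|w|_\al\|h\|_{L^2}.
\]
Here the resonant part is first bounded in $L^2$ by $\lambda^{-\al}|w|_\al\|h\|_{L^2}$, and then in $L^p$ by Bernstein's inequality. Summing in $\lambda$, we get $\|\nabla e^{2w}\cdot v\|_{\beta-1,p}\ls m^{\tau-2\al}|w|_\al\|h\|_{L^2}$. Now use the first bound of (iii) and \eqref{emb}. \done

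\subsection{The logarithmic transformation}

From now on, a \emph{multiplier of scale} $r\in[\ep^4,1]$ is an even real function $\rho$ on $2\pi\mathbb{Z}^d$ with $|1-\rho(k)|\ls r^2|k|^2$ and $|\rho(k)|\ls(1+r|k|)^{-d-2}$. We also write $\rho$ for the associated operator. The norm $\|\rho\xi\|_{C^1}$ is tame.

Fix a smooth increasing bijection $\vartheta:(-c_0,c_0)\to\mathbb{R}$ with $\vartheta'\ge1$ and $\vartheta(w)=w$ for $|w|\le c_0/2$, such that $\vartheta'$ and $|\vartheta''|$ are bounded by a polynomial in $|\vartheta|$. For a constant $C$ consider
\begin{equation}\label{HJ}
m^2\vartheta(W)-\Delta W-|\nabla W|^2=\rho\xi-C .
\end{equation}
In terms of $e^W$ this is a semilinear equation with ordered constant sub- and supersolutions, so it has a classical solution. The maximum principle gives uniqueness. Comparison with constants and with translates gives
\begin{equation}\label{crude}
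|W|<c_0,\qquad |m^2\vartheta(W)+C|\le\|\rho\xi\|_\infty,\qquad \|\nabla W\|_\infty\ls\|\nabla\rho\xi\|_\infty .
\end{equation}
The field $W$ is stationary. It is continuous and strictly decreasing in $C$, with limits $\pm c_0$. We choose $C=C(\rho)$ by the condition
\begin{equation}\label{norm}
\E\,e^{2W(x)}=1,
\end{equation}
and we put $a=e^{2W}$ and $X=I\rho\xi$.

By the implicit function theorem, $W$ is a smooth function of the right side of \eqref{HJ}, and
\[
DW=\widetilde T\rho,\qquad \widetilde T=(m^2\vartheta'(W)-\Delta-2\nabla W\cdot\nabla)^{-1}.
\]
The maximum principle gives $|\widetilde Th|\le T_W|h|$. Hence $\|DW\|_*\ls m^{-\al}$ for every realization of $\xi$; this is the purpose of $\vartheta$. When $\|W\|_\infty<c_0/2$ we have $\widetilde T=T_W$ and
\begin{equation}\label{conj}
-\Delta-\rho\xi+C=e^{-W}\big(A_W-m^2(1+W)a\big)e^{-W}.
\end{equation}

\begin{lemma}\label{LW}
We have $|C(\rho)|\ls m^2+\E\|\rho\xi\|_\infty$, the norm $|W|_2$ is tame, and for $0<\tau<2\al$
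\[
\|W\|_\infty\prec m^{-\al},\qquad |W|_\al\prec1,\qquad |W-X|_\tau\prec m^{\tau-2\al}.
\]
In particular $G(\rho)=\{|W|_\al\le m^{\al/2}\}$ has negligible complement.
\end{lemma}

\pf{Proof} By \eqref{poin}, $\mathrm{Var}\,W(x)\ls m^{-2\al}$. Since $W$ is bounded, \eqref{norm} then gives $|\E W|\ls m^{-2\al}$. So $W(x)$ is small with high probability, and \eqref{crude} yields the bound on $C$. By \eqref{HJ} and \eqref{crude}, $\|\Delta W\|_\infty$ is tame, hence so is $|W|_2$.

Lemma \ref{Lsup} gives $\|W\|_\infty\prec m^{-\al}$. With Lemma \ref{Lell}(ii) it then gives $|W|_\beta\prec m^{\beta-\al}$ for all $\beta<\al$. Interpolating with $|W|_2$ and letting $\beta\uparrow\al$, we obtain $|W|_\al\prec1$. Finally $D(W-X)=(T_W-I)\rho$ on $G(\rho)$, so the last bound follows from Lemmas \ref{Lsup} and \ref{Lell}(iii). \done

The next lemma compares $C(\rho)$ with \eqref{c}. It is proved in Section \ref{A1}, using only the results above.

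\begin{lemma}\label{Lc}
Let $b(\rho)=c(\rho)-C(\rho)$. Then $b(\rho)\prec m^2$. If $\rho,\rho'$ have scales at most $r$, then
\[
b(\rho)-b(\rho')\prec r^\al m^{-\al}+m^2r^{2\al}.
\]
\end{lemma}

\section{Area type fields}\label{S3}

We work with three multipliers. Let $\rho_0=\Pi$ be the projection on $|k|\le M$, and let $\rho_1=\rho(\ep\,\cdot)$. Put $\ep_j=2^{-2^j}$ and let $\rho_2$ be the projection on $|k|\le1/\ep_j$, where $j$ is determined by $\ep^4<\ep_j\le\ep^2$. The objects attached to $\rho_i$ are denoted by $W_i,a_i,X_i,G_i,b_i$, and $T_i=T_{W_i}$.

Let $\cF$ be the $\sigma$-field generated by $\Pi\xi$, and put
\[
\Pi^\perp=1-\Pi,\qquad \xi_i^\perp=\rho_i\Pi^\perp\xi,\qquad X_i^\perp=I\xi_i^\perp .
\]
For an $\cF$-measurable $\psi\in L^2$ define
\[
\cQ_i(\psi)=\big\langle\psi,\ \xi_i^\perp X_i^\perp-\E[\xi_i^\perp X_i^\perp]\big\rangle,\qquad \cQ=\cQ_1-\cQ_2 .
\]
The field $\cQ$ is our counterpart of the L\'evy area sums of \cite{HLN}.

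\begin{prop}\label{PQ}
Let $\psi_\ep$ be $\cF$-measurable. Suppose that $\psi_\ep\to\psi$ in $L^2$ and $\ep^{\al/4}\|\psi_\ep\|_{\al/2,2}\to0$, both in probability. Then $\ep^{-\al}\cQ(\psi_\ep)\to\sigma\eta(\psi)$ stably, jointly for any finite number of such families.
\end{prop}

\pf{Proof} By linearity it suffices to treat one real family.

\step{Step 1: The variance.} In Fourier variables,
\[
\cQ(\psi)=\sum_{|k|,|l|>M}\hat\psi(-k-l)\,q(k,l)\big(\hat\xi(k)\hat\xi(l)-\one_{\{k+l=0\}}\big),
\]
where $q(k,l)=\frac12(I(k)+I(l))(\rho_1(k)\rho_1(l)-\rho_2(k)\rho_2(l))$. Its conditional variance is $2\sum_n|\hat\psi(n)|^2v(n)$, with $v(n)=\sum_{k+l=n}q(k,l)^2$.

Put $\mu(k)=\min(1,\ep|k|)^2$. The second factor of $q$ is $\ls\mu(k)+\mu(n)$, and likewise with $l$ in place of $k$. Hence $v(n)\ls\ep^{2\al}+M^{-2\al}\mu(n)^2$, and
\begin{equation}\label{var}
\E[\cQ(\psi)^2\,|\,\cF]\ls\ep^{2\al}\big(\|\psi\|_{L^2}^2+\ep^{\al/2}\|\psi\|_{\al/2,2}^2\big).
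\end{equation}
For fixed $n$, $\ep^{-2\al}v(n)$ is a Riemann sum in $\ep k$, with terms dominated by $C\min(1,|\ep k|^{-4})$. Since $\ep m$, $\ep M$ and $\ep_j/\ep$ tend to zero, it converges to $\sigma^2/2$.

\step{Step 2: Deterministic weights.} Let $\psi$ be a fixed trigonometric polynomial. The kernel of $\cQ(\psi)$ is a finite sum of weighted shifts, with weights $|q(k,l)|\ls\ep^2$. Its operator norm is therefore $O(\ep^2)=o(\ep^\al)$. The fourth cumulant of a second chaos variable is at most a constant times its variance times the squared operator norm of its kernel. So the fourth moment theorem \cite{NP} shows that $\ep^{-\al}\cQ(\psi)$ converges in law to $N(0,\sigma^2\|\psi\|_{L^2}^2)$. By linearity, the convergence to $\sigma\eta$ is joint for finitely many $\psi$. It is stable because $\cQ(\psi)$ is independent of $\cF$, and $\cF$ increases to $\sigma(\xi)$.

\step{Step 3: Random weights.} Let $\psi_\ep^J$, $\psi^J$ be the projections on $|k|\le J$. The finitely many coefficients of $\psi^J_\ep$ converge in probability, so Step 2 gives $\ep^{-\al}\cQ(\psi^J_\ep)\to\sigma\eta(\psi^J)$ stably. By \eqref{var}, $\ep^{-\al}\cQ(\psi_\ep-\psi_\ep^J)$ tends to zero in probability as $\ep\to0$ and then $J\to\infty$. \done

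\begin{lemma}\label{LDQ}
Let $0<s<1$, and let $\psi$ be $\cF$-measurable with $\|\psi\|_{s,2}\prec1$. The derivative of $\cQ_i(\psi)$ in the modes $|k|>M$ equals $2\rho_i\Pi^\perp(\psi X_i^\perp)$, up to a term whose $L^2$ norm is $\prec M^{-\al-s}$.
\end{lemma}

\pf{Proof} The derivative is $\rho_i\Pi^\perp\big(\psi X_i^\perp+I(\psi\xi_i^\perp)\big)$. The difference $\Pi^\perp\big(I(\psi\xi_i^\perp)-\psi I\xi_i^\perp\big)$ is Gaussian given $\cF$. For $|k|,|l|>M$ we have $|I(k)-I(l)|\ls(I(k)+I(l))\min(1,|k-l|/M)$. So its conditional second moment in $L^2$ is
\[
\ls\sum_{|k|,|l|>M}|\hat\psi(k-l)|^2|I(k)-I(l)|^2\ls M^{-2\al-2s}\|\psi\|_{s,2}^2 .
\]
The higher moments are comparable to the second. \done

\section{The strong convergence}\label{S4}

\pf{Proof of Theorem \ref{T1}} There are four steps.

\step{Step 1: The error in $W$.} Let $\rho,\rho'$ have scales at most $r$, with solutions $W,W'$. We claim that
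\begin{equation}\label{rate}
\|W-W'\|_\infty\prec r^\al .
\end{equation}
Suppose $\|W-W'\|_\infty\prec\Psi$. On $G(\rho)\cap G(\rho')$,
\begin{equation}\label{DY}
D(W-W')=(T_W-T_{W'})\rho+T_{W'}(\rho-\rho').
\end{equation}
By Lemma \ref{Lell}(i) the first term has norm $\|\cdot\|_*\prec m^{-\al}\Psi$. Since $|\rho-\rho'|\ls(r|k|)^s$, Lemma \ref{Lell}(iii) bounds the second by $Cr^s$ for every $s<\al$.

For the mean, \eqref{norm} gives $\E[e^{2W}-e^{2W'}]=0$, while
\[
e^{2W}-e^{2W'}=2(W-W')\big(1+O(\|W\|_\infty+\|W'\|_\infty)\big).
\]
Hence $\E[W-W']\prec m^{-\al}\Psi$. Lemma \ref{Lsup} now gives $\|W-W'\|_\infty\prec m^{-\al}\Psi+r^\al$, and \eqref{rate} follows from \eqref{iter}. In particular, with $Y=W_1-W_2$,
\begin{equation}\label{Y}
\|Y\|_\infty\prec\ep^\al,\qquad \|W_i-W_0\|_\infty\prec M^{-\al}\quad(i=1,2).
\end{equation}

\step{Step 2: The resolvent as a function of $W$.} Put
\[
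\cH^i=-\Delta-\rho_i\xi+c(\rho_i)\quad(i=1,2),\qquad \cH^0=-\Delta-\rho_0\xi+C(\rho_0)+b_2,
\]
with resolvents $R^i(z)$. Then $\cH^1=\cH_\ep$, and $\cH^0$ is $\cF$-measurable. Fix $c_1>0$. Let $z$ be $\cF$-measurable, with
\begin{equation}\label{z}
|z|\le m^2,\qquad \mathrm{dist}(z,\mathrm{spec}\,\cH^0)\ge c_1 .
\end{equation}
Put $\tilde z=z-b_2$, so that $|\tilde z|\le m^3$ by Lemma \ref{Lc}. Define
\[
N_w=(m^2+m^2w+\tilde z)e^{2w},\qquad \cR(w)=e^w(A_w-N_w)^{-1}e^w .
\]
On $G_0$, \eqref{conj} gives $\cR(W_0)=R^0(z)$. So at $w=W_0$ the operator $(A-N)^{-1}$ is bounded on $L^2$ by a constant. The identity
\[
(A-N)^{-1}=A^{-1}+A^{-1}NA^{-1}+A^{-1}N(A-N)^{-1}NA^{-1}
\]
and Lemma \ref{Lell}(i) show that its norm from $\|\cdot\|_{-1,4}$ to $\|\cdot\|_{1,4}$ is $\ls m^K$. By the Neumann series and Cauchy's estimates, $\cR$ is holomorphic on an $L^\infty$ ball of radius $m^{-K}$ about $W_0$. On a concentric ball of half the radius, $\cR$ and its first two derivatives have norm $\|\cdot\|_*\ls m^K$.

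\step{Step 3: Comparison of two cutoffs.} The event
\[
\Omega_\ep=G_0\cap G_1\cap G_2\cap\{\|W_i-W_0\|_\infty\le M^{-\al/2},\ i=1,2\}
\]
has negligible complement. On it, \eqref{conj} gives $\cR(W_2)=R^2(z)$ and $\cR(W_1)=R^1(z+b_1-b_2)$. Both are bounded on $L^2$ by a constant, because they are close to $R^0(z)$. By Lemma \ref{Lc}, $b_1-b_2\prec\ep^\al m^{-\al}$. Using \eqref{Y} we obtain, on $\Omega_\ep$,
\begin{gather}
\|R^1(z)-\cR(W_1)\|_{L^2\to L^2}\prec\ep^\al m^{-\al},\label{shift}\\
\|R^1(z)-R^2(z)\|_*\prec m^K\ep^\al,\qquad \|R^0(z)-R^2(z)\|_*\prec m^KM^{-\al}.\label{res}
\end{gather}
For $z=\ii$, \eqref{res} holds without restriction to $\Omega_\ep$, because $\|(-\Delta+V-\ii)^{-1}\|_*\ls1+\|V\|_\infty$.

By \eqref{conj}, the lowest eigenvalue of $-\Delta-\rho_i\xi+C(\rho_i)+m^2$ is the minimum of
\[
\int a_i\big(|\nabla v|^2+m^2(1-W_i)v^2\big)\Big/\int a_iv^2 .
\]
This minimum is $\ls m^2$, and the quotient changes by a factor $e^{O(\|W_i-W_{i'}\|_\infty)}$ when $i$ is replaced by $i'$. Hence, on $\Omega_\ep$, the lowest eigenvalues of $\cH^0,\cH^1,\cH^2$ differ by $\prec m^2M^{-\al}$.

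\step{Step 4: The limit.} Let $\cH^{[j]}$ be the operator \eqref{Hep} with sharp cutoff at $1/\ep_j$, and let $R^{[j]}$ be its resolvent at $\ii$. Apply Step 3 with the sharp cutoff and $\ep=\ep_j$. This gives
\[
\big\|\,\|R^{[j]}-R^{[j+1]}\|_*\big\|_{L^q(\Omega)}\ls\ep_j^{\al-K\delta}.
\]
So $R^{[j]}$ converges in $\|\cdot\|_*$, almost surely and in every $L^q(\Omega)$, to a compact operator $R$. The lowest eigenvalues of $\cH^{[j]}$ converge almost surely as well.

To see that $R$ is injective, take $m=\ep_j^{-\delta}$, let $W$ be the corresponding solution, and let $E_j$ be the spectral projection of $\cH^{[j]}$ on $[m^4,\infty)$. Almost surely, for large $j$, \eqref{conj} and Lemma \ref{Lc} give $\|E_je^Wg\|_{L^2}\ls m^{-1}\|g\|_{C^1}$. As $\|W\|_\infty\to0$, it follows that $E_j\to0$ strongly. If $Rg=0$, then
\[
\|(1-E_j)g\|_{L^2}\ls m^4\|(R^{[j]}-R)g\|_{L^2}\to0,
\]
so $g=0$. Therefore $R=R(\ii)$ is the resolvent of a self-adjoint operator $\cH$, which is bounded below.

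For general $\ep$ and $\rho$, summing the tail of the series gives
\begin{equation}\label{tail}
\|R^2(\ii)-R(\ii)\|_*\prec\ep^{2\al-K\delta}.
\end{equation}
The theorem follows from \eqref{res} and \eqref{tail}, because $\delta$ is arbitrarily small and $\cH$ does not depend on it. \done

We close the section with the expansion of $Y$ on which the convergence in law rests.

\begin{prop}\label{PY}
Let $f$ be $\cF$-measurable, with $\|f\|_{L^2}\le1$ and $f=0$ outside $G_0$. Then
\[
\langle f,Y\rangle-\cQ(T_0^*f)\prec\ep^{9\al/8},\qquad T_0^*=a_0A_{W_0}^{-1}.
\]
\end{prop}

\pf{Proof} We treat separately the conditional mean $\overline Y=\E[Y|\cF]$ and the fluctuation about it.

\step{Step 1: The conditional mean.} We show that $\|\overline Y\|_\infty\prec\ep^{9\al/8}$. Suppose $\|\overline Y\|_\infty\prec\Psi$. We have $D\overline Y=\E[DY|\cF]\,\Pi$, with $DY$ given by \eqref{DY}. By Lemma \ref{Lell}(iii),
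\[
\|T_2(\rho_1-\rho_2)\Pi\|_*\prec\ep^2M^{2-\al}\le\ep^{9\al/8}.
\]
Let $T'$ be the derivative of $w\mapsto T_w$ at $W_0$. By Lemma \ref{Lell}(i) and \eqref{Y},
\[
\|T_1-T_2-T'[Y]\|_*\prec M^{-\al}\ep^\al .
\]
The map $T'$ is linear and $\cF$-measurable, so $\E[T'[Y]\,|\,\cF]=T'[\overline Y]$, whose norm is $\prec m^{-\al}\Psi$. Hence $\|D\overline Y\|_*\prec m^{-\al}\Psi+\ep^{9\al/8}$.

Similarly $a_1-a_2-2a_0Y\prec M^{-\al}\ep^\al$, and \eqref{norm} gives $\E[a_0\overline Y]\prec M^{-\al}\ep^\al$. Since $a_0-1\prec m^{-\al}$, we get $\E\overline Y\prec m^{-\al}\Psi+\ep^{9\al/8}$. Lemma \ref{Lsup} and \eqref{iter} prove the claim.

\step{Step 2: The derivative in the high modes.} Work on $G_0\cap G_1\cap G_2$ and put $p_i=A_{W_i}^{-1}f$ and $P_i=a_ip_i$. Then $D\langle f,Y\rangle=\rho_1P_1-\rho_2P_2$. By Lemma \ref{Lell} and \eqref{Y}, for $0<s<\al$,
\[
\|p_0\|_\infty+\|p_0\|_{1+s,2}+\|P_0\|_{s,2}\ls1,\qquad \|p_i-p_0\|_{1,4}\prec M^{-\al}.
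\]
Expanding the exponential,
\[
\big\|P_i-P_0-2P_0(W_i-W_0)-a_0(p_i-p_0)\big\|_\infty\prec M^{-2\al}.
\]
Write
\[
W_i-W_0=X_i^\perp+(\rho_i-1)X_0+Z_i,\qquad Z_i=(W_i-X_i)-(W_0-X_0).
\]
The Gaussian field $(\rho_i-1)X_0$ has sup norm $\prec\ep^2M^{2-\al}$. Next, $\|Z_i\|_\infty\prec M^{-\al}$ by \eqref{Y} and the same Gaussian bound for $X_i-X_0$, while $|Z_i|_\tau\prec1$ for all $\tau<2\al$ by Lemma \ref{LW}. By interpolation, $|Z_i|_\al\prec M^{-\al/2}$. So \eqref{prod} gives
\[
\|P_0Z_i\|_{s,2}+\|a_0(p_i-p_0)\|_{s,2}\prec M^{-\al/2}.
\]
Since $\|\Pi^\perp g\|_{L^2}\le M^{-s}\|g\|_{s,2}$ and $M^{-3\al/2}=\ep^{9\al/8}$, we conclude that
\begin{equation}\label{Pi}
\big\|\Pi^\perp(P_i-P_0-2P_0X_i^\perp)\big\|_{L^2}\prec\ep^{9\al/8},\qquad i=1,2 .
\end{equation}

Now let $\al<s<\tau<2\al$. We have $|X_0|_\tau\prec M^{\tau-\al}$, hence $|W_0|_\tau\prec M^{\tau-\al}$ by Lemma \ref{LW}. As $2\al\le1+\al$, \eqref{prod} gives $\|P_0\|_{s,2}\prec M^{\tau-\al}$. Letting $s\uparrow2\al$,
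\begin{equation}\label{P0}
\|(\rho_1-\rho_2)P_0\|_{L^2}\prec\ep^{2\al}M^\al=\ep^{5\al/4}.
\end{equation}

\step{Step 3: Conclusion.} By \eqref{Pi}, \eqref{P0} and Lemma \ref{LDQ}, the derivative of $\langle f,Y\rangle-\cQ(P_0)$ in the modes $|k|>M$ has norm $\prec\ep^{9\al/8}$. The conditional mean of this variable is $\langle f,\overline Y\rangle$. Apply \eqref{poin} conditionally on $\cF$, and use Step 1. \done

\section{Asymptotic error distribution}\label{S5}

\pf{Proof of Theorem \ref{T2}} In each case we reduce the error to $\cQ(\psi_\ep)+o_P(\ep^\al)$ and apply Proposition \ref{PQ}. This also gives the joint convergence. By \eqref{tail} and the resolvent identity we may replace $\cH$ by $\cH^2$ in the errors. By \eqref{res} and \eqref{tail}, $R^0(\ii)\to R(\ii)$ in $\|\cdot\|_*$, in probability. The lowest eigenvalues converge too, and hence so do all the ordered eigenvalues of $\cH^0,\cH^1,\cH^2$.

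\step{Step 1: The resolvent.} Let $z$ satisfy \eqref{z}, and let $g,g'$ be $\cF$-measurable with $L^2$ norms at most one. Put $u=R^0(z)g$, $v=e^{-W_0}u$, and define $u',v'$ likewise. On $G_0$, the derivative of $w\mapsto\langle g,\cR(w)g'\rangle$ at $W_0$ is $y\mapsto\langle f,y\rangle$, where
\[
f=gu'+g'u-2a_0\nabla v\cdot\nabla v'+(m^2+2m^2W_0+2\tilde z)a_0vv' .
\]
Since $\|v\|_{1,4},\|v'\|_{1,4}\ls m^K$, we have $\|f\|_{L^2}\ls m^K$.

Add $th$ to the right side of \eqref{HJ} for $W_0$, with $h$ smooth. Then $W_0$ moves with velocity $T_0h$, while $\cH^0$ becomes $\cH^0-th$. Differentiating $\langle g,R^0(z)g'\rangle$ in these two ways gives
\[
T_0^*f=uu'.
\]
In particular $\|uu'\|_{\al/2,2}\ls m^K$ on $G_0$.

By Taylor's formula and \eqref{Y}, on $\Omega_\ep$,
\[
\langle g,(\cR(W_1)-\cR(W_2))g'\rangle-\langle f,Y\rangle\prec m^KM^{-\al}\ep^\al .
\]
With \eqref{shift} and Proposition \ref{PY} we obtain, on $\Omega_\ep$ and uniformly in $z,g,g'$,
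\begin{equation}\label{main}
\langle g,(R^1(z)-R^2(z))g'\rangle-\cQ\big(R^0(z)g\cdot R^0(z)g'\big)\prec\ep^\al m^{-\al}.
\end{equation}
For fixed $z,g,g'$ the weight converges to $R(z)g\cdot R(z)g'$ in $L^2$, in probability. This proves (i).

\step{Step 2: The eigenvalues.} Simplicity is proved in Section \ref{A2}. Let $\lambda^i$, $\varphi^i$ be the $n$-th eigenvalue and a real normalized eigenfunction of $\cH^i$, and put $\mu_i=(\lambda^i-\ii)^{-1}$. As $\lambda_n$ is simple and isolated, \eqref{res} shows that, with a suitable choice of signs,
\[
\|\varphi^i-\varphi^0\|_{L^2}=O_P(M^{-\al/2}),\qquad \|(\varphi^0)^2-\varphi_n^2\|_{L^2}=o_P(1).
\]
We have the exact identity
\[
(\mu_1-\mu_2)\langle\varphi^1,\varphi^2\rangle=\langle\varphi^2,(R^1(\ii)-R^2(\ii))\varphi^1\rangle .
\]
By \eqref{res}, replacing $\varphi^1,\varphi^2$ by $\varphi^0$ on the right costs $o_P(\ep^\al)$. By \eqref{main}, the result is $\mu_0^2\,\cQ((\varphi^0)^2)+o_P(\ep^\al)$. Since $\mu_1-\mu_2=-(\lambda^1-\lambda^2)\mu_1\mu_2$, we obtain
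\begin{equation}\label{eig}
\lambda_n^\ep-\lambda_n=-\cQ\big((\varphi^0)^2\big)+o_P(\ep^\al).
\end{equation}
This proves (ii).

\step{Step 3: The parabolic equation.} Let $\ell$ be the lowest eigenvalue of $\cH^0$. It is $\cF$-measurable and tight. With probability tending to one, the contour $z=\ell-1+|y|+\ii y$, $y\in\mathbb{R}$, encloses the spectra of $\cH^0,\cH^1,\cH^2,\cH$ and stays at distance at least $1/4$ from them. Represent the semigroups by Cauchy integrals of $e^{-tz}$ times the resolvents along this contour.

The part $|y|>m$ contributes $O_P(e^{-tm})$. On $|y|\le m$ we factor out $e^{-t\ell}$ and integrate \eqref{main} against $e^{-t|y|}dy$, using Minkowski's inequality. This gives
\[
\langle g,u_\ep(t)-u(t)\rangle=\cQ(\psi_\ep)+o_P(\ep^\al),
\]
where $\psi_\ep$ is the truncated Cauchy integral of $e^{-tz}R^0(z)g\cdot R^0(z)u_0$. The resolvent identity bounds $\|R^0(z)\|_*$ by a tight constant times $1+|y|$. So $\psi_\ep$ converges in $L^2$, in probability, to the full Cauchy integral $\psi$ of $e^{-tz}R(z)g\cdot R(z)u_0$. For bounded $h$, the pairing $\langle\psi,h\rangle$ is the derivative of $\langle g,e^{-t(\cH-\theta h)}u_0\rangle$ at $\theta=0$. By Duhamel's formula, $\psi=\int_0^t(e^{-(t-s)\cH}g)\,u(s)\,ds$. This proves (iii). \done

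\pf{Proof of Theorem \ref{T3}} Fix a large $L$, put $\ep=(LN)^{-1/d}$, and take for $\rho_1$ the sharp cutoff at $1/\ep$. Let $\psi=(\varphi^0)^2$. We give the method the modes $|k|\le1/\ep$ for free, so that it knows $\lambda_n^\ep$ and $\psi$.

Condition on these modes and on the $N$ measurements. By induction on $N$, the noise is then a known element plus a white noise on the orthogonal complement $E$ of all the directions observed. The variable $\lambda_n^\ep+\cQ(\psi)-\hat\lambda$ is a polynomial of degree at most two in this white noise. By \eqref{eig} it differs from $\lambda_n-\hat\lambda$ by a term $o_P(\ep^\al)$ that does not depend on the method.

Let $S$ be the space of real functions with frequencies $1/\ep<|k|\le2/\ep$. On $S$ the quadratic part of the polynomial is $-B$, where $B$ has entries $\frac12\hat\psi(k-l)(I(k)+I(l))$. Since $\hat\psi(0)=1$,
\[
\mathrm{tr}\,B\gtrsim\ep^{2-d},\qquad \|B\|_{HS}\ls\ep^\al\|\psi\|_{L^2}.
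\]
The subspace $E\cap S$ has codimension at most $N$ in $S$. Compressing $B$ to it therefore lowers the trace by at most
\[
\sqrt N\,\|B\|_{HS}\ls L^{-1/2}\ep^{2-d}\|\psi\|_{L^2}.
\]
If $\|\psi\|_{L^2}\le c\sqrt L$ with $c$ small, the compression still has trace $\gtrsim\ep^{2-d}$. As $\dim S\ls\ep^{-d}$, its Hilbert--Schmidt norm is $\gtrsim\ep^\al$, and so is the conditional $L^2$ norm of the polynomial.

The Carbery--Wright inequality \cite{CW} states that $\mathbb{P}(|p|\le\theta\|p\|_{L^2(\Omega)})\le C\theta^{1/2}$ for every nonzero Gaussian polynomial $p$ of degree at most two. Hence
\[
\limsup_{N\to\infty}\sup_{\hat\lambda}\mathbb{P}\big(|\hat\lambda-\lambda_n|\le tN^{-\al/d}\big)\le\mathbb{P}\big(\|\varphi_n^2\|_{L^2}\ge c\sqrt L\big)+C\big(tL^{\al/d}\big)^{1/2}.
\]
Let $t\to0$ and then $L\to\infty$. \done

\section{Appendix}

\subsection{Proof of Lemma \ref{Lc}}\label{A1}

It suffices to prove the second bound when $\rho$ and $\rho'$ have the same scale $r$. Indeed, the general case follows by passing through $O(\log(1/\ep))$ sharp cutoffs at dyadic scales. The first bound follows in the same way, since $|b(\rho)|\ls m^2$ at scale one by Lemma \ref{LW}.

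Put $\Gamma=(1-t)\rho^2+t\rho'^2$ for $t\in[0,1]$. Then $\sqrt\Gamma$ is a multiplier of scale $r$, and $W,a,X,C$ now refer to it. We write $A=A_W$ and $T=T_W$, use a dot for $d/dt$, and let $(\cdot,\cdot)$ be the Hermitian product of $L^2$. We have $|\dot\Gamma(k)|\ls\min(1,r|k|)^2$. Hence $w(k)=|\dot\Gamma(k)|I(k)$ satisfies
\begin{equation}\label{w}
w(k)\ls r^2,\qquad \sup_l\sum_kw(k)I(k+l)\prec r^{2\al}.
\end{equation}
With $V_k=I(k)e_k$, it follows that for every vector field $g$
\begin{equation}\label{HS}
\sum_k|\dot\Gamma(k)|\,\|g\cdot\nabla V_k\|_{-1,2}^2\le\sum_l|\hat g(l)|^2\sum_kw(k)I(k+l)\prec r^{2\al}\|g\|_{L^2}^2 .
\end{equation}
Since $|W|_2$ and $|X|_2$ are tame, interpolation lets us exceed the exponents of Lemma \ref{LW} slightly, at an arbitrarily small cost in $\kappa$. We use this freely.

\step{Step 1: An equation for $C$.} Regard $\int e^{2W}$ as a function of the right side of \eqref{HJ}. Since $A1=m^2a$, its first two derivatives on $\{\|W\|_\infty<c_0/2\}$ are
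\[
h\mapsto2m^{-2}\int ah,\qquad (h,h')\mapsto4m^{-2}\int a\,h\,Th' .
\]
Elsewhere they are tame as forms on $L^\infty$, by \eqref{crude} and the growth condition on $\vartheta$. Differentiate \eqref{norm} in $t$, using Gaussian integration by parts. Up to an error $O(\ep^L)$ for every $L$,
\[
\dot C=\sum_k\dot\Gamma(k)\gamma(k),\qquad \gamma(k)=\E(ae_k,A^{-1}ae_k).
\]
Put $f_k=\nabla a\cdot\nabla V_k$. Then $ae_k=AV_k+f_k$, and $(V_k,f_k)=0$ because $\int\nabla a=0$. With \eqref{norm},
\begin{equation}\label{gamma}
\gamma(k)=I(k)+\E(f_k,A^{-1}f_k),\qquad 0\le(f_k,A^{-1}f_k)\ls\|f_k\|^2_{-1,2}.
\end{equation}
If $d=2$, then $\|\nabla a\|_{L^2}\prec1$, and \eqref{HS} gives $\dot C-\sum_k\dot\Gamma(k)I(k)\prec r^{2\al}$. In Steps 2 and 3 we take $d=3$, so that $2\al=1$.

\step{Step 2: A trial function.} We have $\|\nabla X\|_\infty\prec r^{-1/2}$ and $\|\nabla(W-X)\|_\infty\prec1$. Since $\sum_nI(n)I(n+l)\ls(1+|l|)^{-1}$, we also have
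\begin{equation}\label{half}
\sum_nI(n)\|e_n\nabla a\|_{-1,2}^2\ls\sum_l|l|\,|\hat a(l)|^2\prec1 .
\end{equation}
Put $B_k=2I(\nabla X\cdot\nabla V_k)$ and
\[
g_k=f_k-AB_k=2a\nabla(W-X)\cdot\nabla V_k+\nabla a\cdot\nabla B_k .
\]
Then
\begin{equation}\label{trial}
(f_k,A^{-1}f_k)=2\,\mathrm{Re}(f_k,B_k)-(B_k,AB_k)+(g_k,A^{-1}g_k).
\end{equation}
We claim that $\sum_k|\dot\Gamma(k)|\,\|g_k\|^2_{-1,2}\prec r$. For the first part of $g_k$ this is \eqref{HS}. For the second part,
\[
\langle e_n,\nabla a\cdot\nabla B_k\rangle=-2\big\langle I\nabla\cdot(e_n\nabla a),\ \nabla X\cdot\nabla V_k\big\rangle .
\]
By Parseval's identity in $k$ and \eqref{w},
\[
\sum_k|\dot\Gamma(k)|\,|\langle e_n,\nabla a\cdot\nabla B_k\rangle|^2\ls r^2\|\nabla X\|_\infty^2\|e_n\nabla a\|^2_{-1,2}.
\]
Multiply by $I(n)$, sum over $n$ and use \eqref{half}. This proves the claim.

\step{Step 3: The main term.} The first two terms of \eqref{trial}, summed against $\dot\Gamma$, equal $\int a(\Theta_1+\Theta_2)$, where
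\[
\Theta_1=-2\sum_k\dot\Gamma(k)\,\mathrm{Re}\,\nabla\cdot(\overline{B_k}\nabla V_k),\qquad
\Theta_2=-\sum_k\dot\Gamma(k)\big(|\nabla B_k|^2+m^2|B_k|^2\big).
\]
Put $F(k,l)=(k\cdot l)^2I(k)^2I(l)^2I(k+l)$ and $J=\sum_{k,l}\dot\Gamma(k)\Gamma(l)F(k,l)$.

In Fourier variables, $\Theta_1=\sum_l\theta(l)\hat X(l)e_l$ with $\theta(l)=4\sum_k\dot\Gamma(k)(k\cdot l)^2I(k)^2I(k+l)$. By \eqref{w}, $\theta(l)I(l)\prec r$. Gaussian integration by parts gives, up to $O(\ep^L)$,
\[
\E\int a\Theta_1=2\sum_l\theta(l)I(l)\Gamma(l)\gamma(l).
\]
By \eqref{gamma} and \eqref{half}, $\sum_l|\gamma(l)-I(l)|\prec1$. Hence $\E\int a\Theta_1-8J\prec r$.

Next, $\E\Theta_2=-4J$, and $\Theta_2=\sum_{l,l'}\theta(l,l')\hat X(l)\overline{\hat X(l')}e_{l-l'}$. By \eqref{w} and the Cauchy--Schwarz inequality, $\theta(l,l')\prec r|l||l'|$. In the ordinary Sobolev norm we therefore have
\[
\E\|\Theta_2-\E\Theta_2\|^2_{H^{-1/2}}\prec r^2\sum_{l,l'}\frac{\Gamma(l)I(l)\,\Gamma(l')I(l')}{1+|l-l'|}\prec r .
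\]
The field $\Theta_2-\E\Theta_2$ lies in the second chaos, so it is orthogonal to $1+2X$. By Lemma \ref{LW}, with $\tau$ slightly above $1/2$,
\[
\|a-1-2X\|_{H^{1/2}}\ls|W-X|_\tau+\|W\|_\infty|W|_\tau ,
\]
and so this norm is $\prec m^{-1/2}$. Using \eqref{norm}, we get $\E\int a\Theta_2+4J\prec m^{-1/2}r^{1/2}$. Altogether,
\[
\dot C-\sum_k\dot\Gamma(k)I(k)-4J\prec r+m^{-1/2}r^{1/2}.
\]

\step{Step 4: Removing the mass.} Since $F$ is symmetric, $4J$ is the $t$-derivative of $2\sum_{k,l}\Gamma(k)\Gamma(l)F(k,l)$. So in both dimensions $\dot C$ is, up to $\prec r^{2\al}+r^\al m^{-\al}$, the derivative of $c(\sqrt\Gamma)$ with the mass $1$ in \eqref{c} replaced by $m$.

Let $I_1,F_1$ be $I,F$ at mass one. Then $0\le I_1-I\le m^2I_1^2$, and for $d=3$
\[
\sum_l|F_1-F|(k,l)\ls m^2I_1(k)\sum_lI_1(l)I_1(k+l)\big(I_1(k)+I_1(l)+I_1(k+l)\big)\ls m^2I_1(k)^2 .
\]
Changing the mass thus costs $\ls m^2\sum_k|\dot\Gamma(k)|I_1(k)^2\prec m^2r^{2\al}$. Integrating over $t\in[0,1]$ completes the proof. \done

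\subsection{Simplicity of the spectrum}\label{A2}

Let $h$ be a real trigonometric polynomial. By the construction in Section \ref{S4}, replacing $\xi$ by $\xi+th$ replaces $\cH$ by $\cH-th$. By Rellich's theorem \cite[Chapter VII]{Ka}, the eigenvalues of this family form countably many analytic branches, and their slopes are the eigenvalues of the compressions of $-h$ to the eigenspaces. Two distinct branches meet for only countably many $t$. For all other $t$, multiplication by $h$ compresses to a scalar on each eigenspace.

Given the component of $\xi$ orthogonal to $h$, its component along $h$ has a density. So almost surely every $h$ in the real Fourier basis compresses to a scalar on each eigenspace of $\cH$. Two real orthonormal eigenfunctions $\varphi,\varphi'$ with the same eigenvalue would then satisfy $\varphi\varphi'=0$ and $\varphi^2=\varphi'^2$, which is impossible. \done

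\end{document}
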